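\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Long time averages of viscosity solutions of noncoercive nonconvex
Hamilton-Jacobi equations on $\mathbb{T}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the existence of $\lim_{t\to+\infty}u(x,t)/t$ for Hamilton-Jacobi
equations on $\T^n$ whose Hamiltonian is neither coercive nor convex. For
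polyhedral Hamiltonians we prove that the limit exists, uniformly in $x$, and
equals the vanishing discount limit. This holds with no further condition if
$n\leqslant3$, and in every dimension if the walls of the Hamiltonian are
rational. For rational walls, a non-resonance condition makes the limit
constant. It follows that differential games with finitely many constant
rational velocities have a long run value. Without the polyhedral structure
the limit may fail to exist, even in the non-resonant case.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The motivation of this paper}

Let $u$ and $u_\lambda$, $\lambda>0$, be continuous viscosity solutions of
\begin{equation}\label{E}\tag{E}
\partial_tu+H(x,\partial_xu)=0,\qquad (x,t)\in\T^n\times(0,+\infty),
\end{equation}
with continuous initial data, and of
\begin{equation}\label{D}\tag{D}
\lambda u_\lambda+H(x,\partial_xu_\lambda)=0,\qquad x\in\T^n=\R^n/\Z^n .
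\end{equation}
Our subject is the convergence of $u(x,t)/t$ as $t\to+\infty$ and of
$\lambda u_\lambda(x)$ as $\lambda\to0^+$. If $H$ comes from a zero-sum
differential game, the limit is the long run value of the game. We deal with
\emph{noncoercive nonconvex Hamiltonians in dimension larger than two}. The
earlier results can be sorted as follows.

\begin{itemize}
\item Coercive or convex Hamiltonians:
\begin{itemize}
\item If $H$ is coercive in $p$, both limits exist and are equal to the same
constant \cite{LPV}.
\item If $H$ comes from a control problem with state independent dynamics,
Arisawa and Lions \cite{AL} characterized convergence to a constant by a
non-resonance condition. Quincampoix and Renault \cite{QR} proved that for
nonexpansive control problems the limit always exists, although it may depend
on $x$.
\end{itemize}
\item Hamiltonians that are neither coercive nor convex:
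\begin{itemize}
\item Any dimension: convergence is known under controllability or partial
coercivity assumptions \cite{AB,Ba}. It is also known under a monotonicity
condition on $H$ along rays \cite{CQ}, which excludes homogeneous Hamiltonians
that change sign.
\item Dimension two: Cardaliaguet \cite{Ca} considered $H(x,p)=F(p)-\ell(x)$
on $\T^2$. Under suitable conditions on $F$ at infinity, he proved that the
limit is constant in the non-resonant case and still exists in the resonant
case. His analysis is specific to the plane.
\end{itemize}
\end{itemize}

\emph{Does the long time average exist in higher dimensions when neither
convexity nor controllability is available?} We refer to \cite{BCQ} for the
background of this problem. To our knowledge it has been open for
$n\geqslant3$ even in the model case
\begin{equation}\label{model}
H(x,p)=a_1|p_1|+\cdots+a_n|p_n|-\ell(x)
\end{equation}
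with coefficients of both signs, where each player steers some of the
coordinates.

Our starting point is an idea of Wang, Yan and Zhao \cite{WYZ}, who studied
time periodic solutions of convex contact Hamilton-Jacobi equations. They
observed that the set where a solution touches the constant stationary
solution is carried by a linear flow, so that Kronecker's theorem converts
non-convergence into a resonance. We apply this idea to another contact set.
If the averages oscillate, we extract a superlevel set and a sublevel set which
touch after a small translation. Modulo a subtorus, their contact set is
invariant under a linear flow. The resulting resonance moves the oscillation
to a torus of lower dimension, and we conclude by induction.

\subsection{Assumptions and main results}

We call $H$ \emph{polyhedral} if there are $m\geqslant0$ nonzero vectors
$k_1,\dots,k_m\in\R^n$, called its \emph{walls}, such that
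\[
H(x,p)=H_\infty(p)+g(x,k_1\cdot p,\dots,k_m\cdot p),
\]
where
\begin{itemize}
\item[\bf(H1)] $H_\infty$ is continuous and agrees with a linear function on
each \emph{chamber}, that is, on each component of
$\R^n\setminus\bigcup_ik_i^\perp$;
\item[\bf(H2)] $g:\T^n\times[-\infty,+\infty]^m\to\R$ is continuous.
\end{itemize}
The walls are \emph{rational} if each $k_i$ is a real multiple of a vector of
$\Z^n$.

\begin{remark}
Rationality concerns the walls and not the slopes of $H_\infty$. For instance,
\[
H(x,p)=\omega\cdot p+\sum_{i=1}^m a_i|k_i\cdot p|-\ell(x),\qquad k_i\in\Z^n,
\]
has rational walls for all $\omega\in\R^n$, $a_i\in\R$ and $\ell\in C(\T^n)$.
\end{remark}

Our first theorem gives the existence of the average.

\begin{theorem}\label{thm:1}
Let $H$ be polyhedral. Assume that its walls are rational or that
$n\leqslant3$. Then there is $\bar u\in C(\T^n)$, independent of the initial
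data, such that
\[
\lim_{t\to+\infty}\frac{u(x,t)}t=\lim_{\lambda\to0^+}\lambda u_\lambda(x)
=\bar u(x)\qquad\text{uniformly on }\T^n .
\]
\end{theorem}

The second one is a non-resonance criterion, valid in every dimension.

\begin{theorem}\label{thm:2}
Let $H$ be polyhedral with rational walls. If $H_\infty(k)\neq0$ for all
$k\in\Z^n\setminus\{0\}$, then $\bar u$ is constant.
\end{theorem}

If $H_\infty(k)=H_\infty(-k)=0$ for some $k\in\Z^n\setminus\{0\}$, then
$u=t\cos(2\pi k\cdot x)$ solves \eqref{E} for
$H=H_\infty-\cos(2\pi k\cdot x)$. So the criterion is sharp whenever the zero
set of $H_\infty$ is symmetric. In particular, the model \eqref{model} is
settled in all dimensions. Its average always exists, and it is constant for
every $\ell$ if and only if $\sum_ia_i\nu_i\ne0$ for every nonzero vector $\nu$
of nonnegative integers.

Theorem \ref{thm:1} applies to the following games. Let $\mathcal A$ and
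$\mathcal B$ be finite action sets. The state moves on $\T^n$ by
$\dot x=f(a,b)$, and the running payoff $\ell(x,a,b)$ is Lipschitz in $x$.

\begin{corollary}\label{cor:1}
Assume that $n\leqslant3$ or that all differences $f(a,b)-f(a',b')$ belong to
$\Q^n$. Then the normalized finite horizon and discounted lower values of the
game converge uniformly to a common limit. The same holds for the upper values.
\end{corollary}

\begin{remark}
Some structure is needed. In Section \ref{sec:ex} we construct, for every
$n\geqslant3$, a Lipschitz, positively homogeneous, non-resonant $F$ and a
smooth $\ell$ such that neither limit exists for $H=F-\ell$. We also show that
Theorem \ref{thm:2} fails for irrational walls. We do not decide whether
Theorem \ref{thm:1} holds for irrational walls when $n\geqslant4$.
\end{remark}

Theorem \ref{thm:1} may be compared with Kohlberg's theorem \cite{Ko}, which
gives the long run average for piecewise linear nonexpansive maps of a finite
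dimensional space. Vigeral \cite{Vi} and Ziliotto \cite{Zi} produced
divergence, for stochastic games and for discounted Hamilton-Jacobi equations,
by favoring the two players at alternating scales. Our example uses the same
principle. Resonances also govern the decay of solutions for convex
Hamiltonians that do not depend on $x$, see Panov \cite{Pa}.

Section 2 contains the background material and the two lemmas on which the
proofs rest. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections 3 and
4, and Corollary \ref{cor:1} in Section 5. Section 6 contains the example.

\section{Preliminaries}

Because of the induction, we work on an arbitrary flat torus
$\T=\R^n/\Lambda$, $n\geqslant0$, with distance $d$. Polyhedral Hamiltonians and
rational walls are defined as before, with the lattice $\Lambda$ in place of
$\Z^n$. A subspace is \emph{rational} if it is spanned by vectors of $\Lambda$.
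For a subspace $V$, we write $\widehat V$ for the smallest rational subspace
containing $V$, and $\pi_V$ for the orthogonal projection onto $V$.

\subsection{Viscosity solutions}

We denote super- and subdifferentials by $D^+$ and $D^-$. If $H$ is polyhedral,
then $H_\infty$ is Lipschitz and positively homogeneous, $H-H_\infty$ is
bounded, and $H$ is uniformly continuous on $\T\times\R^n$. For uniformly
continuous Hamiltonians, \eqref{E} and \eqref{D} are well posed and obey the
comparison principle \cite{BC,CIL}. We recall two more standard facts.

\begin{proposition}\label{pr:visc}
Let $H$ be uniformly continuous, and let $v$ be a continuous subsolution of
$H(x,\partial_xv)\leqslant c$ near $x_0$.
\begin{itemize}
\item[(1)] If $w$ is a continuous supersolution of
$H(x,\partial_xw)\geqslant c'$ near $x_0$ and $c'>c$, then $x_0$ is not a local
maximum point of $v-w$.
\item[(2)] If $H(x,p)=H(x,\pi_Wp)$ for a subspace $W$, then
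$\xi\mapsto v(x_0+\xi)$ is a subsolution of
$H(x_0+\xi,\partial_\xi v)\leqslant c$ near $0$ in $W$.
\end{itemize}
\end{proposition}

For (1), maximize $v(x)-w(y)-|x-y|^2/\epsilon-|y-x_0|^2$ near $(x_0,x_0)$ and
let $\epsilon\to0$. For (2), add $|\pi_{W^\perp}(x-x_0)|^2/\epsilon$ to a strict
test function.

\subsection{Linear flows and polyhedral Hamiltonians}

We use Kronecker's theorem in the following form (see, for instance,
\cite{KH}).

\begin{proposition}\label{pr:kron}
The closure in $\T$ of the image of a subspace $V$ is the image of
$\widehat V$. If $V$ is a line, each half-line of $V$ has the same closure.
\end{proposition}

Let $H$ be polyhedral and $e\neq0$. Define
\[
H^e(x,p):=\lim_{s\to+\infty}\big(H(x,p+se)-sH_\infty(e)\big)
\]
and the open cone
\[
C_e:=\{p:\ (k_i\cdot p)(k_i\cdot e)>0\text{ whenever }k_i\cdot e\neq0\}.
\]

\begin{proposition}\label{pr:loc}
\begin{itemize}
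\item[(1)] $H^e$ is polyhedral with walls $\{k_i:k_i\cdot e=0\}$, and
$H^e_\infty=H_\infty$ on $C_e$. Moreover, $H^e-H\to0$ uniformly as
$|p|\to\infty$ with $p/|p|$ in a compact subset of $C_e$.
\item[(2)] Let $Y_e$ be the span of the walls of $H^e$, let $\omega_e$ be the
gradient of $H^e_\infty$ in one of its chambers, and put
$V_e:=Y_e+\R\omega_e$. Then
\begin{equation}\label{lin}
H^e_\infty(p+q)=H^e_\infty(p)+\omega_e\cdot q\quad\text{for }q\perp Y_e,
\qquad H^e(x,p)=H^e(x,\pi_{V_e}p).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Let $O$ be a chamber for the walls orthogonal to $e$. Then $O\cap C_e$ is a
chamber of $H$. Its closure contains $e$, and it contains $p+se$ for $p\in O$
and large $s$. Hence the Lipschitz function
$H^e_\infty(p):=\lim_s(H_\infty(p+se)-sH_\infty(e))$ is given on $O$ by the
linear function that represents $H_\infty$ on $O\cap C_e$. The bounded part of
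$H^e$ is obtained from $g$ by freezing at $\pm\infty$ the arguments with
$k_i\cdot e\neq0$. With (H2) this gives (1).

By continuity, the gradients of $H^e_\infty$ in two chambers with a common facet
differ by a multiple of a wall. So all of them lie in $\omega_e+Y_e$, and (2)
follows.
\end{proof}

\subsection{Two key lemmas}

The following notion records what an oscillating average leaves behind. It is
local, which allows us to pass from $H$ to $H^e$.

\begin{definition}\label{def:conf}
Let $v_j,w_j\in C(\T)$, $j\in\mathbb N$, and $\rho>0$. A pair $(x,y)$ is
\emph{active} for the index $j$ if
\[
d(x,y)<\rho,\qquad v_j(x)>0>w_j(y).
\]
These data form a \emph{conflict} for $H$ if there are $c\in\R$ and $\delta>0$
such that:
\begin{itemize}
\item[(C1)] $v_j(x_j)\to+\infty$ and $w_j(y_j)\to-\infty$ for some points
$x_j,y_j$ with a common limit, called a \emph{center};
\item[(C2)] for every $j$ and every active pair $(x,y)$,
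\[
H(x,p)\leqslant c-\delta\quad\forall p\in D^+v_j(x),\qquad
H(y,q)\geqslant c+\delta\quad\forall q\in D^-w_j(y).
\]
\end{itemize}
\end{definition}

\begin{definition}\label{def:opp}
Two nonempty compact sets $A,B\subset\T$ with $r:=\dist(A,B)>0$ are
\emph{opposed} if the following holds for all $a\in A$, $b\in B$ with
$d(a,b)<3r$ and all local $C^1$ functions $\varphi$:
\begin{itemize}
\item if $\varphi|_A$ has a local minimum at $a$, then
$H_\infty(\partial_x\varphi(a))\leqslant0$;
\item if $\varphi|_B$ has a local maximum at $b$, then
$H_\infty(\partial_x\varphi(b))\geqslant0$.
\end{itemize}
\end{definition}

Opposed sets appear when long ranges of level sets collapse. By this we mean
that for some $M_j\to+\infty$, in the Hausdorff distance,
\begin{equation}\label{collapse}
\{v_j\geqslant0\},\ \{v_j\geqslant M_j\}\to A,\qquad
\{w_j\leqslant0\},\ \{w_j\leqslant-M_j\}\to B.
\end{equation}

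\begin{proposition}\label{pr:opp}
Assume \eqref{collapse} and $0<3\dist(A,B)\leqslant\rho$. Assume that there is a
constant $C$ such that, at every active pair $(x,y)$, $H_\infty\leqslant C$ on
$D^+v_j(x)$ and $H_\infty\geqslant-C$ on $D^-w_j(y)$. Then $A$ and $B$ are
opposed.
\end{proposition}

\begin{proof}
We prove the first inequality, the second being symmetric. Adding $|x-a|^2$,
we may assume that $a$ is the only minimum point of $\varphi$ on $A\cap K$, where
$K$ is a closed ball around $a$ on which the oscillation of $\varphi$ is less
than $1$. Let $a_j$ maximize $\arctan(v_j/\sqrt{M_j})-\varphi$ on $K$. Since
$\{v_j\geqslant M_j\}\to A$, the maximum is at least $\pi/2-\varphi(a)-o(1)$.
Hence $v_j(a_j)>0$ for large $j$, and
$\limsup\varphi(a_j)\leqslant\varphi(a)$. Since $\{v_j\geqslant0\}\to A$, this
forces $a_j\to a$.

It follows that $\theta_j\partial_x\varphi(a_j)\in D^+v_j(a_j)$ for some
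$\theta_j\geqslant\sqrt{M_j}$. Choose $b_j\to b$ with $w_j(b_j)\leqslant-M_j$.
The pair $(a_j,b_j)$ is active for large $j$, so
$H_\infty(\partial_x\varphi(a_j))\leqslant C/\theta_j\to0$.
\end{proof}

The first key lemma produces opposed sets from a conflict.

\begin{lemma}\label{lem:1}
Let $H$ be polyhedral and have a conflict. Let $r>0$ satisfy $3r<\rho$ and
\begin{equation}\label{smallr}
|H(x,p)-H(y,p)|\leqslant\delta/4\qquad\text{whenever }d(x,y)\leqslant3r .
\end{equation}
After passing to a subsequence, lowering each $v_j$ and raising each $w_j$ by a
constant, {\rm(C2)} still holds, and \eqref{collapse} holds with opposed sets
$A,B$ at distance $r$.
\end{lemma}

\begin{proof}
Let $P:=\{(x,y):d(x,y)\leqslant r\}$. The function $v_j(x)-w_j(y)$ has no local
maximum relative to $P$ at an active pair. Indeed, if $(y+h,y)$ were one, with
$|h|\leqslant r$, then $v_j(\cdot+h)-w_j$ would have a local maximum at $y$.
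Activity is an open condition, so this contradicts (C2), \eqref{smallr} and
Proposition \ref{pr:visc}(1).

By (C1), there are integers $N_j\to\infty$ such that, for large $j$, the
compact sets
\[
P_i:=\{(x,y)\in P:\ v_j(x)\geqslant i,\ -w_j(y)\geqslant i\},
\qquad i=1,\dots,N_j,
\]
are nonempty. Fix $j$, and let $s_i$ and $t_i$ be the values of $v_j(x)$ and
$-w_j(y)$ at a maximum point of $v_j(x)-w_j(y)$ on $P_i$. By the first
paragraph, $\min\{s_i,t_i\}=i$. Assume that the set $I:=\{i:t_i=i\}$ has at
least $N_j/2$ elements. In the other case we exchange the roles of $v_j$ and
$-w_j$ in what follows.

For $i\in I$, put $A_i:=\{v_j\geqslant s_i\}$ and $B_i:=\{-w_j\geqslant i\}$. If
$i<i'$ belong to $I$, the maximality of $s_i+i$ on $P_i$ gives
\begin{equation}\label{front}
s_i\geqslant s_{i'}+(i'-i),\qquad
\dist(A_i,B_i)\leqslant r<\dist(A_i,B_{i'}).
\end{equation}
The space of pairs of nonempty compact subsets of $\T$ is compact for the
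Hausdorff distance. Cover it by $K(\eta)$ sets of diameter at most $\eta$. One of
them contains $(A_i,B_i)$ for at least $N_j/(2K(\eta))$ indices $i\in I$. Letting
$\eta=\eta_j$ tend to $0$ slowly, we find $i<i'$ in $I$, depending on $j$, such
that $M_j:=i'-i\to\infty$ and the distance between $(A_i,B_i)$ and
$(A_{i'},B_{i'})$ tends to $0$. Along a subsequence both pairs converge to some
$(A,B)$, and $\dist(A,B)=r$ by \eqref{front}.

Replace $v_j$ by $v_j-s_{i'}$ and $w_j$ by $w_j+i$. This creates no new active
pairs. The new functions satisfy
\[
A_i\subset\{v_j\geqslant M_j\}\subset\{v_j\geqslant0\}=A_{i'},\qquad
\{w_j\leqslant-M_j\}=B_{i'},\qquad\{w_j\leqslant0\}=B_i,
\]
which proves \eqref{collapse}. As $H-H_\infty$ is bounded, Proposition
\ref{pr:opp} applies.
\end{proof}

The second key lemma describes how opposed sets touch. Part (2) is our version
of the transport of the contact set in \cite{WYZ}. To prove it we test the flow
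against exterior normals, as in Bony's invariance theorem \cite{Bo}. In this
lemma, subsets of $\T$ are identified with their periodic lifts to $\R^n$.

\begin{lemma}\label{lem:2}
Let $H$ be polyhedral, let $A,B$ be opposed at distance $r$, and put $E:=A-B$.
There are $z,e\in\R^n$ with $|z|<r/2$ and $0<|e|<3r/2$ such that $z+e$ is the
unique point of $E$ nearest to $z$, and such that the contact set
\[
\Gamma:=\{b\in B:\ b+z+e\in A\}
\]
has the following properties.
\begin{itemize}
\item[(1)] $e\perp V_e$, and all sufficiently small $\xi\in\Gamma-\Gamma$ satisfy
\begin{equation}\label{flat}
2|e\cdot\xi|\leqslant|\xi^\perp|^2,\qquad\text{where }
\xi^\perp:=\xi-\pi_{V_e}\xi .
\end{equation}
\item[(2)] If the walls are rational, then $\Gamma+Y_e$ is invariant under the
linear flow $x\mapsto x+t\omega_e$, and $e\perp\widehat{V_e}$.
\end{itemize}
\end{lemma}

\begin{proof}
\noindent{\bf Step 1:} We choose $z$ and $e$. The set $E$ is closed and
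$\dist(0,E)=r$. Let $|z|<r/2$, and call $e$ a \emph{normal at $z$} if $z+e$ is a
point of $E$ nearest to $z$. Then $r/2<|e|<3r/2$. Write $z+e=a-b$ with
$a\in A$, $b\in B$. The function $\frac12|x-b-z|^2$ is minimal on $A$ at $a$,
and $-\frac12|a-x-z|^2$ is maximal on $B$ at $b$. Both have gradient $e$ at these
points. Hence
\begin{equation}\label{zero}
H_\infty(e)=0\qquad\text{for every normal }e .
\end{equation}
Among all normals at all points of the ball $|z|<r/2$, choose $e$ orthogonal to
the least number of walls. After moving $z$ slightly towards $z+e$ and
shortening $e$ accordingly, the nearest point is unique.

\medskip
\noindent{\bf Step 2:} We prove (1). By uniqueness, every normal $e'$ at a point
$z'$ close to $z$ is close to $e$, so $e'\in C_e$. The walls orthogonal to $e'$
are then among those orthogonal to $e$. By the choice of $e$ they are the same,
that is, $e'\perp Y_e$. Now \eqref{lin} and \eqref{zero} give
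$\omega_e\cdot e'=H_\infty(e')=0$. Thus $e'\perp V_e$, and in particular
$e\perp V_e$.

At almost every $z'$ near $z$, the gradient of $\dist(\cdot,E)$ is $-e'/|e'|$.
Therefore $\dist(z+y,E)=|e|$ for all small $y\in V_e$. If
$\xi\in\Gamma-\Gamma$, then $z+e\pm\xi\in E$. For small $\xi$ we obtain
\[
|e|=\dist(z\pm\pi_{V_e}\xi,E)\leqslant|e\pm\xi^\perp| .
\]
Since $e\cdot\xi^\perp=e\cdot\xi$, this is \eqref{flat}.

\medskip
\noindent{\bf Step 3:} We prove the invariance in (2). Since $Y_e$ is rational,
the periodic set $S:=\Gamma+Y_e$ is closed. Let $\zeta\notin S$, let $b_0$ be a
point of $S$ nearest to $\zeta$, and put $\nu:=b_0-\zeta$. Then $\nu\perp Y_e$.
We claim that
\begin{equation}\label{bony}
\omega_e\cdot\nu\leqslant0 .
\end{equation}
Translating along $Y_e$ and moving $\zeta$ halfway towards $b_0$, we may assume
that $b_0\in\Gamma$ and that $b_0$ is the only nearest point. For $\epsilon>0$,
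let $(a_\epsilon,b_\epsilon)$ minimize
\[
|a-b-z|^2+\epsilon|b-\zeta|^2\qquad\text{on }A\times B,
\]
and put $e_\epsilon:=a_\epsilon-b_\epsilon-z$. We have
$|e_\epsilon|\geqslant|e|$. Comparison with $(b_0+z+e,b_0)$ gives
$|b_\epsilon-\zeta|\leqslant|\nu|$ and $|e_\epsilon|\to|e|$ as $\epsilon\to0$.
Hence $e_\epsilon\to e$, the limit points of $b_\epsilon$ lie in $\Gamma$, and
$b_\epsilon\to b_0$. Varying $a$ and $b$ separately in Definition \ref{def:opp},
we get
\[
H_\infty(e_\epsilon)\leqslant0\leqslant
H_\infty\big(e_\epsilon-\epsilon(b_\epsilon-\zeta)\big)
=H_\infty(e_\epsilon)-\epsilon\,\omega_e\cdot\nu+o(\epsilon).
\]
The last equality uses \eqref{lin}, the Lipschitz continuity of $H_\infty$, and
$H_\infty=H^e_\infty$ near $e$. This proves \eqref{bony}.

By \eqref{bony}, the Lipschitz function $\dist(\cdot,S)$ has a nonnegative
derivative in the direction $\omega_e$ almost everywhere. The integral of this
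derivative over $\T$ is zero, so the derivative vanishes and $S$ is invariant.

\medskip
\noindent{\bf Step 4:} We deduce the resonance. By Step 3 and Proposition
\ref{pr:kron}, $S+\widehat{V_e}=S$. Fix $b\in\Gamma$ and
$\zeta\in\widehat{V_e}$. For each $s\in[0,1]$ there is $y_s$ in a bounded
fundamental domain of $Y_e/(Y_e\cap\Lambda)$ with $b+s\zeta+y_s\in\Gamma$. The
points $(s,y_s)$ form an infinite bounded set. So there are $s\neq s'$ with
$|s-s'|+|y_s-y_{s'}|$ arbitrarily small. For
$\xi=(s-s')\zeta+y_s-y_{s'}$, inequality \eqref{flat} yields
\[
2|s-s'|\,|e\cdot\zeta|\leqslant|s-s'|^2|\zeta|^2 .
\]
Hence $e\cdot\zeta=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Steps 1--3 prove the following claim by induction on $n$, and Step 4 derives
the theorem from it.

\medskip
\noindent{\bf Claim.} \emph{A polyhedral Hamiltonian on a flat torus of
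dimension $n$ has no conflict if its walls are rational or if $n\leqslant3$.}

\medskip
If $n=0$, the torus is a point and $H$ is a number. In that case (C1) and (C2)
give $c+\delta\leqslant H\leqslant c-\delta$, which is absurd. Let $n\geqslant1$,
assume the claim in lower dimensions, and suppose that $H$ has a conflict.
Choose $r$ as in Lemma \ref{lem:1} and apply that lemma. Then take $z$, $e$ and
$\Gamma$ from Lemma \ref{lem:2}, and put
\[
\Gamma':=\Gamma+z+e/2\subset\T .
\]

\noindent{\bf Step 1:} We show that for every $\eta>0$ there is a conflict for
$H^e$ such that every point of $\Gamma'$ is a center and both points of every
active pair lie within $\eta$ of $\Gamma'$.

Put $L_j:=\sqrt{M_j}$ and define the continuous functions
\[
\tilde v_j(x):=\max_{|\xi|\leqslant|e|/2}\big\{v_j(x+\xi)-L_j|\xi|\big\},
\qquad
\tilde w_j(y):=\min_{|\xi'|\leqslant|e|/2}\big\{w_j(y-z-\xi')+L_j|\xi'|\big\}.
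\]
Let $b\in\Gamma$. By \eqref{collapse}, there are $a_j\to b+z+e$ and $b_j\to b$
with $v_j(a_j)\geqslant M_j$ and $w_j(b_j)\leqslant-M_j$. Then
$\tilde v_j(a_j-e/2)\to+\infty$ and $\tilde w_j(b_j+z+e/2)\to-\infty$. So (C1)
holds with center $b+z+e/2$.

Now let $\tilde v_j(x)>0>\tilde w_j(y)$, and let $\xi,\xi'$ be optimal in the two
definitions. Then $v_j(x+\xi)>0>w_j(y-z-\xi')$. Consider a convergent sequence
of such data with $j\to\infty$ and $d(x,y)\to0$. In the limit,
\eqref{collapse} gives $x+\xi\in A$ and $x-z-\xi'\in B$. Thus
$z+\xi+\xi'\in E$, while $|\xi|,|\xi'|\leqslant|e|/2$. The uniqueness of the
nearest point forces $\xi=\xi'=e/2$, and then $x\in\Gamma'$.

By compactness, there is therefore $\tilde\rho\in(0,r)$ with the following
property. For large $j$, if $d(x,y)<\tilde\rho$ and
$\tilde v_j(x)>0>\tilde w_j(y)$, then $x$ and $y$ lie within $\eta$ of
$\Gamma'$, and $\xi$ and $\xi'$ lie in a fixed compact neighborhood of $e/2$
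contained in $C_e\setminus\{0\}$.

Fix such a pair, and let $p\in D^+\tilde v_j(x)$. Keeping $\xi$ fixed in the
definition of $\tilde v_j$, we see that $p\in D^+v_j(x+\xi)$. Keeping $x+\xi$
fixed instead, we get
\[
\tilde v_j(x+h)-\tilde v_j(x)\geqslant L_j\big(|\xi|-|\xi-h|\big)
\qquad\text{if }|\xi-h|\leqslant|\xi| .
\]
Hence $(p-L_j\xi/|\xi|)\cdot h\geqslant0$ whenever $\xi\cdot h>0$. This means
that
\[
p=\theta\,\xi/|\xi|\qquad\text{with }\theta\geqslant L_j .
\]
In the same way, each $q\in D^-\tilde w_j(y)$ belongs to $D^-w_j(y-z-\xi')$ and
equals $\theta'\xi'/|\xi'|$ with $\theta'\geqslant L_j$. By Proposition
\ref{pr:loc}(1), $|H^e-H|\leqslant\delta/4$ at these $p$ and $q$ when $j$ is
large.

The pair $(x+\xi,\,y-z-\xi')$ is active for $v_j,w_j$, because
$\tilde\rho+|z|+|e|<3r<\rho$. So (C2) and \eqref{smallr} give
\[
H^e(x,p)\leqslant c-\delta/2,\qquad H^e(y,q)\geqslant c+\delta/2 .
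\]
After discarding finitely many indices, $\tilde v_j$, $\tilde w_j$ and
$\tilde\rho$ form the required conflict.

\medskip
\noindent{\bf Step 2:} Fix $x_*\in\Gamma'$. We find a subspace $W$ with
$V_e\subset W\subset e^\perp$ and a relatively compact open neighborhood $N$ of
$0$ in $\LL:=W/(W\cap\Lambda)$ such that
\begin{equation}\label{isol}
(x_*+\partial N)\cap\Gamma'=\emptyset .
\end{equation}
Here $\LL$ carries its own flat metric, and it is mapped injectively into $\T$.

If $e\perp\widehat{V_e}$, take $W=\widehat{V_e}$. Then $\LL$ is compact, and
$N=\LL$ has empty boundary. By Lemma \ref{lem:2}(2), this covers rational
walls.

Otherwise $n\leqslant3$. Since $e\perp V_e$, the subspace $V_e$ is not rational,
and in particular it is nonzero. We take $W=V_e$. Its dimension is $1$ or $n-1$.

\smallskip
\noindent(a) $\dim V_e=1$. Then $\LL=V_e$. Suppose that $\Gamma'$ contains a
half-line parallel to $V_e$. By Proposition \ref{pr:kron} it contains a
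translate of $\widehat{V_e}$. Then \eqref{flat} holds for all small
$\xi\in\widehat{V_e}$, so $e\perp\widehat{V_e}$, a contradiction. Hence the line
$x_*+V_e$ leaves $\Gamma'$ on both sides of $x_*$, and we can take a bounded
interval for $N$.

\smallskip
\noindent(b) $\dim V_e=n-1$. Then $\xi^\perp$ is parallel to $e$, and
\eqref{flat} reads $2|e||\xi^\perp|\leqslant|\xi^\perp|^2$. So all small
differences of points of $\Gamma'$ lie in $V_e$. Consequently the compact set
$\Gamma'$ is covered by finitely many bounded discs parallel to $V_e$. Each disc
is contained in $x_*+\LL$ or disjoint from it. Thus
$\{\xi\in\LL:x_*+\xi\in\Gamma'\}$ is bounded in $\LL$, and we take for $N$ a
bounded open set containing it.

\medskip
\noindent{\bf Step 3:} We construct a conflict in dimension $\dim W<n$. By
\eqref{isol}, there is $\eta>0$ such that $x_*+\partial N$ stays at distance more
than $2\eta$ from $\Gamma'$. Take the conflict of Step 1 for this $\eta$, with
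points $x_j,y_j\to x_*$ in (C1). For $\xi\in N$, put
\[
\hat v_j(\xi):=\tilde v_j(x_j+\xi),\qquad
\hat w_j(\xi):=\tilde w_j(y_j+\xi).
\]
Suppose that $\xi,\xi'\in N$ are at distance less than $\tilde\rho/2$ and
$\hat v_j(\xi)>0>\hat w_j(\xi')$. For large $j$, the pair
$(x_j+\xi,\,y_j+\xi')$ is active for $\tilde v_j,\tilde w_j$. This has two
consequences. First, $\xi$ and $\xi'$ belong to the compact set
\[
N_0:=\{\zeta\in N:\ \dist(\zeta,\partial N)\geqslant\eta/2\}.
\]
In particular $0\in N_0$. Second, $H^e$ depends only on $\pi_Wp$ by \eqref{lin}.
So Proposition \ref{pr:visc}(2) and uniform continuity show that
$\hat v_j,\hat w_j$ satisfy the inequalities (C2) at $(\xi,\xi')$ for the
Hamiltonian $H^e(x_*+\cdot\,,\cdot)$, with $\delta/4$ in place of $\delta$.

If $N=\LL$, this is a conflict on the torus $\LL$. Its Hamiltonian is
polyhedral with the walls of $H^e$, which lie in $W$ and are rational if those
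of $H$ are.

In cases (a) and (b), enlarge $W\cap\Lambda$ to a lattice $\Lambda'$ of $W$ by
adding long vectors orthogonal to it and to each other, so that $\overline N$
embeds isometrically in the torus $W/\Lambda'$. Take a continuous function
$\beta:W/\Lambda'\to[0,1]$ supported in $N$ and equal to $1$ near $N_0$. Multiply
$\hat v_j$, $\hat w_j$ and the bounded part of the Hamiltonian by $\beta$, and
extend them by zero. All active pairs lie in $N_0\times N_0$, and nothing has
changed near $N_0$. We again have a conflict for a polyhedral Hamiltonian, now
in dimension at most two.

In every case the induction hypothesis is contradicted, and the claim follows.

\medskip
\noindent{\bf Step 4:} We return to $\T^n$. By comparison, we may assume that
$u(\cdot,0)=0$. Then $u/t$ and $\lambda u_\lambda$ are bounded by
$\max|H(\cdot,0)|$. Call $\alpha$ a \emph{cluster value at $x_*$} if, for some
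$x_j\to x_*$,
\[
\alpha=\lim\lambda_ju_{\lambda_j}(x_j)\ \text{ with }\lambda_j\to0,
\qquad\text{or}\qquad
\alpha=\lim u(x_j,t_j)/t_j\ \text{ with }t_j\to+\infty .
\]
Suppose that $\alpha>\alpha'$ are cluster values at the same point. Put
$\delta:=(\alpha-\alpha')/4$ and $c:=-(\alpha+\alpha')/2$. According to the type
of $\alpha$, define
\[
v_j:=u_{\lambda_j}-\frac{\alpha-\delta}{\lambda_j}\qquad\text{or}\qquad
v_j:=\max_{0\leqslant t\leqslant t_j}\big\{u(\cdot,t)-(\alpha-\delta)t\big\}.
\]
Then $v_j(x_j)\to+\infty$. Moreover, $v_j$ is a subsolution of
\[
H(x,\partial_xv_j)\leqslant-(\alpha-\delta)=c-\delta
\qquad\text{in }\{v_j>0\}.
\]
In the first case this is immediate from \eqref{D}. In the second case the
maximum is attained at a time in $(0,t_j]$ when $v_j(x)>0$, and we use the
standard fact that the viscosity inequalities for \eqref{E} hold up to the
terminal time.

Define $w_j$ in the same way from $\alpha'$, with $\alpha'+\delta$ in place of
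$\alpha-\delta$ and a minimum in place of the maximum. It is a supersolution of
$H(x,\partial_xw_j)\geqslant c+\delta$ in $\{w_j<0\}$, and it tends to $-\infty$
along points converging to $x_*$. This is a conflict, contrary to the claim.

So every point $x$ has exactly one cluster value $\bar u(x)$. In other words,
the upper and lower half-relaxed limits of both families are equal to $\bar u$.
Hence $\bar u$ is continuous, and both families converge to it uniformly.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

Since $\lambda u_\lambda$ and $H-H_\infty$ are bounded, \eqref{D} gives
\[
-C\lambda\leqslant H_\infty\big(\partial_x(\lambda u_\lambda)\big)
\leqslant C\lambda
\]
in the viscosity sense. By Theorem \ref{thm:1} and stability, $\bar u$ is a
viscosity solution of $H_\infty(\partial_x\bar u)=0$.

Suppose that $\bar u$ is not constant. Let $A$ and $B$ be the sets where it
attains its maximum and its minimum. The functions
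\[
v_j:=j^2(\bar u-\max\bar u)+j,\qquad w_j:=j^2(\bar u-\min\bar u)-j
\]
solve the same equation and satisfy \eqref{collapse} with $M_j=j$. By
Proposition \ref{pr:opp}, $A$ and $B$ are opposed. Lemma \ref{lem:2}(2) then
gives $e\neq0$ in the subspace $U:=(\widehat{V_e})^\perp$.

As the lattice is $\Z^n$, the subspace $U$ is rational. The set $U\cap C_e$ is a
relatively open cone containing $e$, so it contains some
$k\in\Z^n\setminus\{0\}$. By Proposition \ref{pr:loc},
\[
H_\infty(k)=H^e_\infty(k)=\omega_e\cdot k=0,
\]
which contradicts the assumption. \qed

\section{Proof of Corollary \ref{cor:1}}

Write $i=(a,b)$, $f_i=f(a,b)$ and $\ell_i=\ell(\cdot,a,b)$. By \cite{ES} and
\cite[Chapter VIII]{BC}, the finite horizon and the discounted lower (or upper)
values solve \eqref{E} with zero initial data and \eqref{D}, respectively, for
\[
H(x,p)=\Psi\big((-f_i\cdot p-\ell_i(x))_i\big).
\]
Here $\Psi$ takes a maximum over one action and a minimum over the other. By
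Theorem \ref{thm:1}, it is enough to show that $H$ is polyhedral and that the
nonzero vectors $f_i-f_l$ can be taken as its walls.

Put $H_\infty(p):=\Psi((-f_i\cdot p)_i)$. In each chamber the order of the
numbers $f_i\cdot p$ is fixed, so (H1) holds. Since $\Psi$ commutes with the
addition of constants,
\[
H(x,p)-H_\infty(p)=\Psi\big((-\sigma_i-\ell_i(x))_i\big),\qquad
\sigma_i:=\Psi\big(((f_i-f_l)\cdot p)_l\big).
\]
Regard the numbers $(f_i-f_l)\cdot p$ with $f_i\neq f_l$ as independent variables
in $[-\infty,+\infty]$. The right-hand side is then a continuous function of $x$
and of these variables, with values in $[-\infty,+\infty]$. The left-hand side
is bounded by $R:=\max_i\|\ell_i\|_\infty$. Truncating the right-hand side at
$\pm R$ gives a function $g$ as in (H2). \qed

\section{An example}\label{sec:ex}

We show that homogeneity and non-resonance alone do not imply convergence.

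\begin{proposition}\label{pr:ex}
For every $n\geqslant3$ there are a Lipschitz, even, positively homogeneous
function $F$, with $F(k)\neq0$ for all $k\in\Z^n\setminus\{0\}$, and
$\ell\in C^\infty(\T^n)$ with the following property. For $H=F(p)-\ell(x)$, there
is a point at which neither $u/t$ nor $\lambda u_\lambda$ converges.
\end{proposition}

\begin{proof}
Write $p=(p',p'')\in\R^2\times\R^{n-2}$, and similarly for $x$. Let $e_1,e_2$ be
an orthonormal basis of $\R^2$ with irrational slopes. Put
\[
\mu(p'):=\min\{|e_1\cdot p'|,|e_2\cdot p'|\},\qquad
\kappa(s):=\cos\log(1-\log s),\quad 0<s\leqslant1,
\]
\[
K(p):=|p''|\,\kappa\big(|p''|/|p|\big),\qquad F(p):=\theta\mu(p')+K(p),
\]
with $K(p)=0$ if $p''=0$. Since $|s\kappa'(s)|\leqslant1$, the function $F$ is
Lipschitz. Let $k\in\Z^n\setminus\{0\}$. If $k'=0$, then $F(k)=|k''|$, and
otherwise $\mu(k')>0$. So we can fix $\theta>0$, outside a countable set, such
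that $F(k)\neq0$ for all these $k$. As $s\kappa'(s)\to0$ when $s\to0$, we also
have
\begin{equation}\label{slow}
K(tp',p'')=|p''|\,\kappa(1/t)+o(1)\qquad\text{as }t\to+\infty,
\end{equation}
uniformly for $|p''|\leqslant2$ and $p'$ in a compact subset of
$\R^2\setminus\{0\}$.

Define $\tau:\T^2\to[-1,1]$ by
\[
\tau(x'):=\min\big\{8\max\{|e_1\cdot x'|,|e_2\cdot x'|\}-1,\ 1\big\},
\qquad x'\in[-\tfrac12,\tfrac12]^2 .
\]
Its graph is a plateau with a square pyramidal pit. The set $D^+\tau$ is empty
on the diagonals inside the pit and is $\{0\}$ at the four corners. Elsewhere it
is contained in $\R e_1\cup\R e_2$. Thus $\mu=0$ on $D^+\tau$. Moreover,
$|p'|=8$ on $D^+\tau$ where $\tau<1$, and $4\sqrt2\leqslant|p'|\leqslant8$ on
$D^-\tau$ where $|\tau|<1$.

Put $\ell:=9\tau+\cos2\pi x_3$ and
$\phi_\pm:=9\tau\pm(4\tau^2-\frac12)$. The derivatives of $\phi_\pm$ with respect
to $\tau$ lie in $[1,17]$. Define
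\[
U_-:=t\phi_--2\dist(x_3,\Z),\qquad
U_+:=t\phi_++2\dist(x_3,\tfrac12+\Z).
\]
Let $t$ be large with $\kappa(1/t)\leqslant-\frac45$, and let
$p\in D^+U_-(\cdot,t)(x)$. Then $\mu(p')=0$ and $|p''|\leqslant2$, with
$|p''|=2$ unless $\cos2\pi x_3=1$. Where $\tau<1$, \eqref{slow} gives
\[
\phi_-+F(p)-\ell\leqslant\tfrac12-\tfrac45|p''|-\cos2\pi x_3+o(1)
\leqslant-\tfrac1{10}+o(1).
\]
Where $\tau=1$, the left-hand side is at most $-\frac72+2+1<0$. So
$\phi_-+H(x,\partial_xU_-)\leqslant0$ at these times.

Now let $t$ be large with $\kappa(1/t)\geqslant\frac45$, and let
$p\in D^-U_+(\cdot,t)(x)$. Then $|p''|\leqslant2$, with $|p''|=2$ unless
$\cos2\pi x_3=-1$. Using $\mu\geqslant0$, we find that $\phi_++F(p)-\ell$ is at
least $\frac1{10}-o(1)$ where $|\tau|<1$, and at least $\frac72-2-1>0$ where
$|\tau|=1$. So $\phi_++H(x,\partial_xU_+)\geqslant0$ at these times.

Each of the two conditions on $\kappa(1/t)$ holds on a sequence of intervals
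$[t_j,T_j]$ with $t_j\to\infty$ and $T_j/t_j\to\infty$. On the intervals of the
first kind, $U_-$ is a subsolution of \eqref{E}, and $U_-(\cdot,T_j)$ is a
subsolution of \eqref{D} with $\lambda_j=1/T_j$. Since $|u-U_-|\leqslant Ct_j$ at
time $t_j$, comparison yields
\[
u(\cdot,T_j)/T_j\geqslant\phi_--o(1),\qquad
\lambda_ju_{\lambda_j}\geqslant\phi_--o(1).
\]
The intervals of the second kind give the reverse inequalities with
$\phi_++o(1)$. At a point where $\tau=0$, both families therefore have upper limit
at least $\frac12$ and lower limit at most $-\frac12$.

Finally, replace $\ell$ by a smooth function within $\frac14$ of it. By
comparison, these upper and lower limits move by at most $\frac14$.
\end{proof}

\begin{remark}
On $\T^2$, the Hamiltonian $\mu(p)-\tau(x)$ is polyhedral with the irrational
walls $e_1$, $e_2$, $e_1\pm e_2$, and $\mu(k)\neq0$ for all
$k\in\Z^2\setminus\{0\}$. Since $\mu\geqslant0$ everywhere and $\mu=0$ on
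$D^+\tau$, the function $t\tau(x)$ solves \eqref{E}. Hence $\bar u=\tau$ is not
constant, and the rationality assumption in Theorem \ref{thm:2} cannot be
removed.
\end{remark}

\end{document}
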